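# Multi-additive functors and butterflies: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldrovandi proved that bimonoidal functors between group-like stacks are classified by butterflies, which are nonabelian biextensions with compatible trivializations. We give a short proof, valid in any number of variables. Once the source stacks are replaced by the groupoids presenting them, the axioms of a butterfly become, one by one, the functoriality and naturality conditions of a multi-additive functor. The composition of butterflies and the resulting equivalence of bi-multicategories follow by transport of structure.

## Introduction

Let $\mathscr H$, $\mathscr K$ and $\mathscr G$ be group-like stacks in a topos $\mathbf T$, presented by crossed modules $H_\bullet$, $K_\bullet$ and $G_\bullet$, with $\mathscr G$ braided. A functor $\mathscr H\times\mathscr K\to\mathscr G$ is *biadditive* if it is monoidal in each variable and the two structures satisfy an interchange law. The main theorem of [Ald17] describes such functors by *butterflies*: biextensions of $H_0\times K_0$ by $G_\bullet$ with compatible trivializations over $H_1\times K_0$ and $H_0\times K_1$. It extends the one-variable theory of [Noo05, AN09] and the biextensions of Mumford and Grothendieck [Mum69, Gro72]. In the abelian setting the trivializations go back to Deligne [Del74, §10.2]; see [Ber11] for a homological treatment of Picard stacks.

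We prove the theorem directly in $n$ variables.

**Theorem** (Theorem 4.1 below; [Ald17, Theorems 7.1 and 9.1]). *There is an equivalence of pointed groupoids*
$$u\colon \mathbf{MExt}(H_{1,\bullet},\dots,H_{n,\bullet};G_\bullet)\xrightarrow{\ \sim\ }\mathbf{Hom}(\mathscr H_1,\dots,\mathscr H_n;\mathscr G)$$
*between $n$-butterflies and $n$-additive functors. It is compatible with localization.*

The proof in [Ald17] constructs a functor in each direction, one from sheaves of equivariant lifts and the other from a fiber product of stacks. It then compares the two composites, drawing on the one-variable arguments of [AN09, §4].

We use only restriction to the presentations. On objects, a restricted functor is a multi-extension $E$. On arrows, it is an action on $E$, and the orbits of the unit sections are the trivializations $s_i$. Cancellation in $E$ then gives the following correspondence.

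| Functor | Butterfly |
|---|---|
| functoriality in the $i$-th variable | $s_i$ is multiplicative for the $i$-th law |
| the $i$-th constraint is natural in the $i$-th variable | $s_i$ respects conjugation |
| the $j$-th constraint is natural in the $i$-th variable | $s_i$ is multiplicative for the $j$-th law |
| arrows in different variables commute | $s_i$ and $s_j$ agree on their common domain |

The two kinds of structure on $E$ are therefore in bijection, and no inverse functor has to be built. The only outside result used is the universal property of the associated stack. The one-variable theorem is not assumed.

The same point of view gives the second theorem of [Ald17].

**Theorem** (Theorem 5.3 and Corollary 5.4 below; [Ald17, Theorems 10.1 and 11.3]). *Braided butterflies compose by juxtaposition, and $u$ defines an equivalence between the bi-multicategories of braided crossed modules and of braided group-like stacks.*

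In [Ald17] the butterfly axioms are checked by hand on a quotient torsor. We identify that quotient with the torsor of the composite functor, for which the axioms are already known.

The closest antecedent of our argument is [Ald17, Remark 7.5]. It sketches one direction: the trivializations act on the fibers of a butterfly, and a functor results by descent. In one variable, the passage between butterflies and groupoid actions appears in the "fractors" of [AMMV13, §3]. What we add is the exact matching of axioms in several variables, in both directions, and its use in place of the constructions and computations above. The definitions and the juxtaposition formulas are Aldrovandi's.

We do not treat the application in [Ald17] to the cohomological classification of ring-like stacks. We do recover directly one of its consequences, that a unit forces the braiding to be symmetric.

### Organization of the material

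Sections 1–3 contain the definitions and the reduction to presentations. The main theorem is proved in Section 4, and composition is treated in Section 5. Section 6 concerns symmetry and is not needed for either theorem.

### Notations and conventions

We write $\mathbf T=\mathrm{Sh}(\mathbf C)$. Points are local sections, and identities between points may be checked locally. Associativity constraints are suppressed. Variables that are not displayed are held fixed. References to [Ald17] follow the numbering of the arXiv version.

## 1 Preliminaries

### 1.1 Crossed modules and torsors

A **crossed module** $G_\bullet$ is a homomorphism $\partial\colon G_1\to G_0$ with a right action of $G_0$ on $G_1$ such that $\partial(g^x)=x^{-1}\,\partial g\,x$ and $g^{\partial h}=h^{-1}gh$. It defines a strict group-like prestack $\Gamma$. The objects are the points of $G_0$, the arrows are the pairs $(x,g)\colon x\to x\,\partial g$, and the product of arrows is
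$$(x,g)\,(x',g')=(xx',\,g^{x'}g').\tag{1.1}$$

A **$G_\bullet$-torsor** is a right $G_1$-torsor $P$ with a map $t\colon P\to G_0$ such that $t(wg)=t(w)\,\partial g$. Morphisms are equivariant maps preserving $t$, and all are invertible. The rule $gw=wg^{t(w)}$ makes $P$ a bitorsor. Under the contracted product, with $t(w\wedge w')=t(w)t(w')$, these torsors form a group-like stack $\mathscr G$ [Bre90].

Let $\pi(x)$ be $G_1$ with $t(g)=x\,\partial g$, and let $\pi(x,g)$ be left multiplication by $g^{-1}$. Together with
$$\mu\colon\pi(x)\wedge\pi(x')\to\pi(xx'),\qquad 1\wedge1\mapsto1,$$
this defines a fully faithful monoidal functor $\pi\colon\Gamma\to\mathscr G$. A point $w$ of a torsor $P$ determines an isomorphism
$$\hat w\colon\pi(t(w))\to P,\qquad 1\mapsto w.$$
Thus $\pi$ is locally essentially surjective, and $\mathscr G$ is the stack associated to $\Gamma$.

### 1.2 Associated stacks

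The universal property we need is the following [Gir71, II.2.1].

> **(U)** Let $q\colon\mathscr X\to\mathscr Y$ be a fully faithful, locally essentially surjective morphism from a prestack to a stack. For every stack $\mathscr G$, composition with $q$ is an equivalence from the category of morphisms $\mathscr Y\to\mathscr G$ to that of morphisms $\mathscr X\to\mathscr G$.

The hypotheses on $q$ are stable under finite products.

### 1.3 Braidings

A **braiding** of $G_\bullet$ is a map $\{-,-\}\colon G_0\times G_0\to G_1$ such that the arrows $(xy,\{x,y\})\colon xy\to yx$ form a braiding of $\Gamma$ [JS93]. In particular $\{x,1\}=\{1,y\}=1$. By (U) it extends uniquely to a braiding $c$ of $\mathscr G$. Naturality with respect to $\hat w$ and $\hat w'$ gives
$$c(w\wedge w')=(w'\wedge w)\,\{t(w),t(w')\}^{-1}.\tag{1.2}$$

From now on $G_\bullet$ is braided and $H_{1,\bullet},\dots,H_{n,\bullet}$ are arbitrary crossed modules. We write $\pi\colon\Gamma_i\to\mathscr H_i$ for their associated stacks, and put
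$$X_0=\prod_iH_{i,0},\qquad X_1=\prod_iH_{i,1}.$$

## 2 Multi-additive morphisms

**2.1 Definition.** An **$n$-additive functor** is a morphism $\Phi\colon\mathscr H_1\times\dots\times\mathscr H_n\to\mathscr G$ equipped, for each $i$, with an associative constraint
$$\lambda^i\colon\Phi(x)\,\Phi(x')\to\Phi(xx')$$
in the $i$-th variable, natural in all arguments. For $i<j$, display the variables $i$ and $j$ and put
$$A=\Phi(x,y),\quad B=\Phi(x',y),\quad C=\Phi(x,y'),\quad D=\Phi(x',y').$$
We require the interchange law
$$\lambda^j\circ(\lambda^i\lambda^i)=\lambda^i\circ(\lambda^j\lambda^j)\circ(1\,c_{B,C}\,1)\colon\ ABCD\to\Phi(xx',yy').\tag{2.1}$$
A morphism is a natural transformation compatible with every $\lambda^i$.

We obtain a groupoid $\mathbf{Hom}(\mathscr H_1,\dots,\mathscr H_n;\mathscr G)$, pointed by the constant functor at the unit. If the $\mathscr H_i$ are braided, we call $\Phi$ **braided** when it is a braided monoidal functor in each variable.

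In the group-like setting the $\lambda^i$ determine the unit constraints. The condition imposed on these in [Ald17, Definition 2.1(3)] is automatic, by Remark 4.5. Definition 2.1 applies equally with $\Gamma_i$ in place of $\mathscr H_i$.

**2.2 Lemma.** *Restriction along $\pi$ is an equivalence*
$$\mathbf{Hom}(\mathscr H_1,\dots,\mathscr H_n;\mathscr G)\to\mathbf{Hom}(\Gamma_1,\dots,\Gamma_n;\mathscr G).$$

*Proof.* We apply (U) to products of the maps $\Gamma_i\to\mathscr H_i$, with repeated factors allowed.

An $n$-additive functor on the $\Gamma_i$ is, up to isomorphism, $\Phi\pi$ for some morphism $\Phi$ on $\prod\mathscr H_i$. Its $i$-th constraint, followed by $\Phi(\mu)^{-1}$, is a natural transformation
$$\Phi(\pi x)\,\Phi(\pi x')\to\Phi(\pi x\wedge\pi x').$$
By (U) this extends uniquely to a transformation $\lambda^i$ on $\mathscr H_i\times\prod_j\mathscr H_j$. Associativity and (2.1) are equalities of natural transformations on products of the $\mathscr H_j$. They hold after restriction because $\pi$ is monoidal, so they hold by (U).

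Similarly, a transformation $\Phi\pi\to\Phi'\pi$ extends uniquely, and the extension respects the $\lambda^i$ exactly when its restriction does. ∎

## 3 Multi-extensions and butterflies

**3.1 Definition.** An **$n$-extension** is a $G_\bullet$-torsor $p\colon E\to X_0$ with $n$ associative partial laws $\times_i$. The law $\times_i$ is defined on points whose images in $X_0$ agree outside the $i$-th coordinate, and is given by morphisms of torsors $E_x\wedge E_{x'}\to E_{xx'}$. The laws must satisfy (2.1).

By (1.2), the last condition says that for $i<j$ and $e\in E_{x,y}$, $e'\in E_{x',y}$, $f\in E_{x,y'}$, $f'\in E_{x',y'}$,
$$(e\times_ie')\times_j(f\times_if')=\bigl((e\times_jf)\times_i(e'\times_jf')\bigr)\,\bigl(\{t(e'),t(f)\}^{-1}\bigr)^{t(f')}.$$
We need only two consequences of the definition. First,
$$(e\times_ie')\times_j(f\times_if')=(e\times_jf)\times_i(e'\times_jf')\quad\text{if }t(e')=1\text{ or }t(f)=1.\tag{3.1}$$
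This holds for all $i\ne j$, since it is unchanged on exchanging $i$ with $j$ and $e'$ with $f$.

Second, with the other coordinates fixed, $\times_i$ is a group law. Indeed, it is associative, and its left and right translations are bijective, being maps of right or left $G_1$-torsors over translations of $H_{i,0}$. Its unit $1_i$ lies over $1\in H_{i,0}$ and satisfies $t(1_i)=1$.

**3.2 Definition.** An **$n$-butterfly** is an $n$-extension $E$ with maps
$$s_i\colon H_{1,0}\times\dots\times H_{i,1}\times\dots\times H_{n,0}\to E$$
satisfying the following conditions, for $i\neq j$, $h,h'\in H_{i,1}$, $k\in H_{j,1}$ and $y,y'\in H_{j,0}$:

- **(B0)** $s_i(h)\in E_{\partial h}$ and $t(s_i(h))=1$;
- **(B1)** $s_i(h)\times_is_i(h')=s_i(hh')$;
- **(B2)** $s_i(h)\times_ie=e\times_is_i(h^x)$ for $e\in E_x$, $x\in H_{i,0}$;
- **(B3)** $s_i(h,y)\times_js_i(h,y')=s_i(h,yy')$;
- **(B4)** $s_i(h,\partial k)=s_j(\partial h,k)$.

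Morphisms are maps of torsors preserving the laws and the $s_i$. The resulting groupoid $\mathbf{MExt}(H_{1,\bullet},\dots,H_{n,\bullet};G_\bullet)$ is pointed by the trivial torsor with its unit sections.

This is [Ald17, Definition 6.1 and §9]. Conditions (B0), (B1) and (B3) say that $s_i$ trivializes the pullback of $E$ as a multi-extension. Conditions (B2) and (B4) are called *compatibility* and *restriction* there.

## 4 Multi-additive morphisms and butterflies

**4.1 Theorem.** *Restriction to the presentations gives an equivalence of pointed groupoids, compatible with localization,*
$$r\colon\mathbf{Hom}(\mathscr H_1,\dots,\mathscr H_n;\mathscr G)\xrightarrow{\ \sim\ }\mathbf{MExt}(H_{1,\bullet},\dots,H_{n,\bullet};G_\bullet).$$
*The butterfly $E=r(\Phi)$ has fibers $E_x=\Phi(\pi x)$, its laws are the constraints of $\Phi\pi$, and $s_i(h)$ is the image of $1_i$ under the arrow $1\to\partial h$ in the $i$-th variable.*

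We write $u$ for a quasi-inverse of $r$. To prove the theorem, we first spell out what an $n$-additive functor on the $\Gamma_i$ is.

**4.2 Definition.** A **linearization** of an $n$-extension $E$ consists of maps $E\times H_{i,1}\to E$, written $e\cdot h$, which induce morphisms of torsors $E_x\to E_{x\partial h}$. For $i\ne j$, $h,h'\in H_{i,1}$ and $k\in H_{j,1}$, they must satisfy:

- **(L1)** $e\cdot1=e$ and $(e\cdot h)\cdot h'=e\cdot(hh')$;
- **(L2)** $(e\cdot h)\times_i(e'\cdot h')=(e\times_ie')\cdot(h^{x'}h')$ for $e'\in E_{x'}$, $x'\in H_{i,0}$;
- **(L3)** $(e\cdot h)\times_j(e'\cdot h)=(e\times_je')\cdot h$;
- **(L4)** $(e\cdot h)\cdot k=(e\cdot k)\cdot h$.

**4.3 Lemma.** *The groupoid $\mathbf{Hom}(\Gamma_1,\dots,\Gamma_n;\mathscr G)$ is equivalent to that of linearized $n$-extensions.*

*Proof.* A morphism $\Phi\colon X_0\to\mathscr G$ amounts to a torsor $E$ over $X_0$, namely the sheaf of pairs $(x,e)$ with $e\in\Phi(x)$. To define $\Phi$ on arrows is to give the morphisms $e\mapsto e\cdot h$. Condition (L1) is functoriality in each variable, and (L4) says that these functors assemble into one on $\prod\Gamma_i$.

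The components of $\lambda^i$ form a partial law $\times_i$. Associativity and (2.1) involve only objects of the $\Gamma_i$, and say that $E$ is an $n$-extension. Naturality can be tested one variable at a time. In the $i$-th variable, naturality of $\lambda^i$ is (L2), by (1.1), and naturality of $\lambda^j$ is (L3).

Finally, a map of torsors is a natural transformation exactly when it commutes with the actions. It respects $\lambda^i$ exactly when it preserves $\times_i$. ∎

**4.4 Lemma.** *On a given $n$-extension $E$, the formulas*
$$e\cdot h=e\times_is_i(h),\qquad s_i(h)=1_i\cdot h\qquad(h\in H_{i,1})\tag{4.1}$$
*give a bijection between butterfly structures and linearizations. A morphism of $n$-extensions preserves one structure if and only if it preserves the other.*

*Proof.* Given a linearization, take $h=1$ and $e'=1_i$ in (L2). This gives $e\cdot h'=e\times_i(1_i\cdot h')$. So every linearization has the form (4.1), for unique maps $s_i$, and these satisfy (B0).

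Conversely, if the $s_i$ satisfy (B0), then $gs_i(h)=s_i(h)g$ for $g\in G_1$. Hence $e\mapsto e\times_is_i(h)$ is a morphism of torsors $E_x\to E_{x\partial h}$.

It remains to compare the axioms, assuming (B0) and the first formula of (4.1). We cancel points of $E$ freely, as every fiber has points locally.

*(L1) ⇔ (B1).* In the group $(E,\times_i)$, condition (L1) reads $s_i(1)=1_i$ and $e\,s_i(h)\,s_i(h')=e\,s_i(hh')$. Cancel $e$.

*(L2) ⇔ (B2), given (B1).* In the same group, (L2) reads
$$e\,s_i(h)\,e'\,s_i(h')=e\,e'\,s_i(h^{x'})\,s_i(h').$$
Cancel the outer factors.

*(L3) ⇔ (B3).* Let $e\in E_{x,y}$ and $e'\in E_{x,y'}$. Since $t(s_i(h,y))=1$, equation (3.1) gives the first line of
$$\begin{aligned}
(e\cdot h)\times_j(e'\cdot h)&=(e\times_je')\times_i\bigl(s_i(h,y)\times_js_i(h,y')\bigr),\\
(e\times_je')\cdot h&=(e\times_je')\times_is_i(h,yy').
\end{aligned}$$
Cancel $e\times_je'$.

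*(L4) ⇔ (B4), given (L3) and (B3).* Let $e\in E_{x,y}$. Apply $k$ to $e\times_is_i(h,y)$ using (L3), and expand $s_i(h,y\,\partial k)$ using (B3). We get
$$\begin{aligned}
(e\cdot h)\cdot k&=(e\cdot k)\times_i\bigl(s_i(h,y)\times_js_j(\partial h,k)\bigr),\\
(e\cdot k)\cdot h&=(e\cdot k)\times_i\bigl(s_i(h,y)\times_js_i(h,\partial k)\bigr).
\end{aligned}$$
Cancel $e\cdot k$, and then $s_i(h,y)$.

A morphism of $n$-extensions preserves $\times_i$ and $1_i$, so the last assertion follows from (4.1). ∎

*Proof of Theorem 4.1.* Compose the equivalences of Lemmas 2.2, 4.3 and 4.4. The constant functor goes to the trivial butterfly. Each step commutes with base change to $\mathbf T/S$, so $r$ is also an equivalence of the corresponding stacks. ∎

**4.5 Remark.** The unit constraint of $\Phi$ in the $i$-th variable corresponds to the point $1_i$. Put $a=1_i$ and $b=1_j$ in the fiber $E_{1,1}$. The Eckmann–Hilton argument applies, by (3.1):
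$$b=(a\times_ib)\times_j(b\times_ia)=(a\times_jb)\times_i(b\times_ja)=a.$$
Thus the unit constraints in different variables always agree.

## 5 Compositions

In this section the $H_{i,\bullet}$ are braided. As in [Ald17, Definition 8.1], a butterfly $E$ is **braided** if $u(E)$ is.

**5.1 Lemma.** *Let $\Phi$ be a braided $n$-additive functor, and let $\Psi_i$ be multi-additive functors with values in $\mathscr H_i$. Then $\Phi(\Psi_1,\dots,\Psi_n)$ is multi-additive. It is braided if the $\Psi_i$ are.*

*Proof.* In each variable it is a composite of monoidal functors, and is braided if both are. It remains to check (2.1).

Suppose both variables belong to $\Psi_i$. In its $i$-th variable $\Phi$ is braided, so it respects the map $1\,c\,1$. It therefore carries (2.1) for $\Psi_i$ to (2.1) for the composite.

Suppose they belong to $\Psi_i$ and $\Psi_j$, with $i<j$. By naturality of $\lambda^i$ and $\lambda^j$, each side of (2.1) is the corresponding side for $\Phi$, followed by $\Phi$ applied to the constraints of $\Psi_i$ and $\Psi_j$. ∎

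This composition is strictly associative and unital, as it is for monoidal functors. So braided group-like stacks and braided multi-additive functors form a 2-multicategory $\mathrm M\mathfrak{BGrSt}$.

Next we recover all values of a functor from its butterfly. Let $P_i$ be $H_{i,\bullet}$-torsors and $P=\prod P_i$. The group $X_1$ acts on
$$P\times_{X_0}E=\{(w,e):t(w)=p(e)\}$$
by $(w,e)h=(wh,e\cdot h)$. We write $[w,e]$ for an orbit. The quotient inherits the $G_1$-action and the map $t$ from $E$.

**5.2 Lemma.** *If $E=r(\Phi)$, there is a natural isomorphism of torsors*
$$\theta\colon(P\times_{X_0}E)/X_1\to\Phi(P_1,\dots,P_n),\qquad[w,e]\mapsto\Phi(\hat w)(e).$$

*Proof.* The map is well defined because $\widehat{wh}\circ\pi(t(w),h)=\hat w$. Locally, fix a point $w\in P$. Each orbit then has a unique representative $(w,e)$, and $\theta$ becomes the isomorphism $\Phi(\hat w)$. ∎

An orbit is the graph of an equivariant lift $P\to E$ of $t$. Thus our $u$ is isomorphic to the functor of that name in [Ald17, §7].

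Now let $E$ be a braided $n$-butterfly, and let $F_i$ be an $m_i$-butterfly from crossed modules $K_{i,1,\bullet},\dots,K_{i,m_i,\bullet}$ to $H_{i,\bullet}$. Their **juxtaposition** is
$$E(F_1,\dots,F_n)=\bigl((F_1\times\dots\times F_n)\times_{X_0}E\bigr)/X_1,$$
regarded as an object over $\prod_{i,a}K_{i,a,0}$.

**5.3 Theorem.** *The juxtaposition is an $(m_1+\dots+m_n)$-butterfly, with laws and trivializations*
$$\begin{aligned}
[w,e]\times_{i,a}[w',e']&=[w_1,\dots,w_i\times_aw_i',\dots,w_n,\ e\times_ie'],\\
s_{i,a}(k)&=[w_1,\dots,s_a(k),\dots,w_n,\ 1_i].
\end{aligned}\tag{5.1}$$
*In the first line, representatives are chosen locally so that $w_j=w'_j$ for $j\ne i$. Moreover, there is an isomorphism*
$$u\bigl(E(F_1,\dots,F_n)\bigr)\simeq u(E)\bigl(u(F_1),\dots,u(F_n)\bigr),\tag{5.2}$$
*natural in $E$ and the $F_i$.*

*Proof.* By Theorem 4.1 we may assume $E=r(\Phi)$ and $F_i=r(\Psi_i)$. By Lemma 5.1, the composite $\Theta=\Phi(\Psi_1,\dots,\Psi_n)$ has a butterfly $r(\Theta)$. Its fiber over $(z_1,\dots,z_n)$ is $\Phi\bigl((F_1)_{z_1},\dots,(F_n)_{z_n}\bigr)$. So Lemma 5.2 gives an isomorphism of torsors
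$$\theta\colon E(F_1,\dots,F_n)\to r(\Theta),$$
natural in $\Phi$ and the $\Psi_i$. Transport the butterfly structure along $\theta$. This yields (5.2), and it remains to see that the structure is given by (5.1).

The constraint of $\Theta\pi$ in the variable $(i,a)$ is $\Phi(\times_a)\circ\lambda^i$. We have
$$\times_a\circ(\hat w_i\wedge\hat w'_i)=\widehat{w_i\times_aw'_i}\circ\mu,$$
since both sides send $1\wedge1$ to $w_i\times_aw_i'$. Displaying only the $i$-th variable, naturality of $\lambda^i$ gives
$$\Phi(\times_a)\,\lambda^i\bigl(\Phi(\hat w_i)(e)\wedge\Phi(\hat w'_i)(e')\bigr)
=\Phi\bigl(\widehat{w_i\times_aw_i'}\bigr)\,\Phi(\mu)\,\lambda^i(e\wedge e')
=\Phi\bigl(\widehat{w_i\times_aw_i'}\bigr)(e\times_ie').$$
This is the first formula.

It follows that $[w_1,\dots,1_a,\dots,w_n,1_i]$ is idempotent, hence is the unit of $\times_{i,a}$. By functoriality of $\Phi$, a point $k\in K_{i,a,1}$ acts on $[w,e]$ by replacing $w_i$ with $w_i\cdot k$. The second formula now follows from (4.1). ∎

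**5.4 Corollary.** *Under juxtaposition, braided crossed modules and braided butterflies form a bi-multicategory $\mathrm M\mathfrak{BXMod}$. The associated stack construction and $u$ define an equivalence $\mathrm M\mathfrak{BXMod}\to\mathrm M\mathfrak{BGrSt}$.*

*Proof.* Juxtaposition preserves braided butterflies, by (5.2) and Lemma 5.1. Take $r(\mathrm{id})$ as the identity butterfly.

By (5.2), the images under $u$ of the two bracketings of an iterated juxtaposition are identified with the same functor. Since $u$ is fully faithful, a unique isomorphism of butterflies induces the identity of that functor. We take it as the associator, and define the unit constraints in the same way. They are natural because (5.2) is. Under these identifications every coherence diagram becomes a diagram of identities, so it commutes by faithfulness of $u$.

By construction $u$ is a pseudo-functor, and by Theorem 4.1 it is an equivalence on each groupoid of arrows. Every group-like stack is equivalent to the stack associated to a crossed module [AN09, Proposition 5.3.7]. A braiding of the stack restricts along the fully faithful $\pi$ to a braiding of the crossed module, which determines it by (U). This gives essential surjectivity. ∎

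## 6 Commutative structures

Suppose first that $\mathscr G$ is symmetric. Its product $\mathscr G\times\mathscr G\to\mathscr G$ is then a braided monoidal functor [JS93, §5]. By Lemma 5.1, the pointwise product of $n$-additive functors is $n$-additive. The functor $r$ takes it to the contracted product of butterflies, with trivializations $s_i\wedge s_i'$. So $r$ respects the group-like structures, which is the symmetric form of the main theorem [Ald17, Theorem 7.6].

For a general braided $\mathscr G$, a braided functor of two or more variables carries some symmetry of its own. The braid identity used below is the one behind [Ald17, Lemma D.1].

**6.1 Lemma.** *If $\Phi$ is braided, then $c_{C,B}\circ c_{B,C}=\mathrm{id}$, in the notation of Definition 2.1.*

*Proof.* Put $\kappa=\Phi(c_{x,x'},yy')$, and let
$$\alpha=\lambda^j\circ(\lambda^i\lambda^i),\qquad\beta=\lambda^i\circ(\lambda^j\lambda^j).$$
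Let $\alpha'$ and $\beta'$ be the same maps with $x$ and $x'$ exchanged. Since $\Phi$ is braided in the $i$-th variable, naturality gives
$$\kappa\,\alpha=\alpha'\circ(c_{A,B}\,c_{C,D}),\qquad\kappa\,\beta=\beta'\circ c_{AC,BD}.$$
By (2.1), $\alpha=\beta\circ(1\,c_{B,C}\,1)$ and $\alpha'=\beta'\circ(1\,c_{A,D}\,1)$. Substituting and cancelling $\beta'$, we obtain
$$c_{AC,BD}\circ(1\,c_{B,C}\,1)=(1\,c_{A,D}\,1)\circ(c_{A,B}\,c_{C,D}).$$
The hexagon axioms give
$$c_{AC,BD}=(1\,c_{A,D}\,1)\circ(c_{A,B}\,c_{C,D})\circ(1\,c_{C,B}\,1).$$
The claim follows, since multiplication by an object of $\mathscr G$ is faithful. ∎

For braided functors, therefore, (2.1) does not depend on the order of $i$ and $j$. The symmetric groups act on both sides of Corollary 5.4 by permuting the variables, compatibly with $r$ and with composition.

We also obtain the symmetry assertion of [Ald17, Theorem 14.1], without cocycles.

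**6.2 Corollary.** *Let $\mathscr R$ be a braided group-like stack with a braided biadditive product $m\colon\mathscr R\times\mathscr R\to\mathscr R$. If $m$ has a unit object $\mathbf 1$, the braiding of $\mathscr R$ is symmetric.*

*Proof.* Take $x=y=\mathbf 1$ in Lemma 6.1. Then $B\simeq x'$ and $C\simeq y'$ are arbitrary objects. ∎
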